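# Closed-form thermal lifetime of nanocontact droplet solitons with a deformable perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise can expel a magnetic droplet soliton from the spin-torque nanocontact that sustains it. The existing estimate of the droplet's lifetime rests on a numerical action minimization for a rigid circular droplet and has no prefactor. We expand the stochastic Landau–Lifshitz equation for a large contact, leaving the perimeter free, and obtain the ejection action and the prefactor in closed form. The response of the perimeter matters at leading order. Where both theories have a subcritical drift bifurcation and a stable droplet, the action is more than twice its rigid-droplet value. Above an explicit critical current, elliptical deformation makes the bifurcation supercritical, and the action grows by two powers of the contact radius. The derivation is a formal asymptotic expansion with stated error orders.

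## I. Introduction

A magnetic texture can serve as a bit or a microwave source only if it survives thermal agitation for long enough. For a texture in an energy minimum, the lifetime follows from an energy barrier and an attempt frequency. For a driven texture, both quantities must be extracted from the dynamics.

The droplet soliton [1] is a reversed region of a perpendicularly magnetized film, bounded by a precessing domain wall. Spin-transfer torque (STT) from a nanocontact sustains it against damping [2,3], but it may drift out of the contact and collapse [2,4]. Bookman and Hoefer [5] derived modulation equations for large circular droplets. Wills, Iacocca and Hoefer [6] added noise to these equations and found a linear drift instability.

Moore and Hoefer [7] then showed that the drift bifurcation places a saddle near the stable droplet when $\alpha h_0<i<2\alpha h_0$. Here $\alpha$ is the damping, $h_0$ the applied field and $i$ the current. They minimized the Freidlin–Wentzell action numerically and identified this saddle as the dominant exit. Leaving the prefactor open, they estimated an ejection rate of 19 MHz from the exponent alone. Chaves-O'Flynn and Stein [8] later computed barriers for the competing axisymmetric collapse. To our knowledge, Ref. [7] remains the only calculation of the ejection time.

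The modulation equations are of first order in $\alpha$ and $i$, and they treat the droplet as a circle. Both restrictions affect ejection. The velocity at the saddle is itself proportional to the current, so a force quadratic in the current competes with the drag. The perimeter is also soft [9], and moving droplets change shape [10].

In this work we remove both restrictions. Our main result is the action and mean exit time in Eqs. (29) and (30). We also find the critical current (26), which replaces $2\alpha h_0$ as the upper end of the subcritical window. Our formulas remain valid through this transition.

We use a wall description in the spirit of Slonczewski [11] and a phase reduction in the spirit of Kuramoto [12]. Coupling between first and second angular harmonics is familiar from other systems with circular symmetry [13,14]. What is new is its derivation for the driven droplet and the lifetime that follows. As in Refs. [5–7], the reduction is formal: we track the order of the discarded terms but do not prove convergence.

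## II. Model

We start from the dimensionless equation of Ref. [7], with a perpendicular polarizer:

$$
\partial_t\mathbf m=-\mathbf m\times\mathbf h_{\rm eff}-\alpha\,\mathbf m\times(\mathbf m\times\mathbf h_{\rm eff})+iH\,\mathbf m\times(\mathbf m\times\hat{\mathbf z})-\mathbf m\times\mathbf h. \tag{1}
$$

Here $\mathbf h_{\rm eff}=\nabla^2\mathbf m+(h_0+m_z)\hat{\mathbf z}$, and $H$ is the indicator function of the contact $|\mathbf x|\le\rho_*$. The field $\mathbf h$ is space-time white noise of intensity $\beta^2$, proportional to temperature.

Writing $\mathbf m=(\operatorname{sech}u\cos\Phi,\operatorname{sech}u\sin\Phi,\tanh u)$ gives

$$
u_t=-b+\alpha a-iH+\eta_1\cosh u,\qquad \Phi_t=a+\alpha b+\eta_2\cosh u, \tag{2}
$$

$$
a=h_0+\nabla^2u-\tanh u\,\big(|\nabla u|^2-|\nabla\Phi|^2-1\big),\qquad b=\nabla^2\Phi-2\tanh u\,\nabla u\cdot\nabla\Phi, \tag{3}
$$

where $\eta_{1,2}$ are, up to sign, the components of $\mathbf h$ tangent to the sphere.

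Let $R$ be the radius of the centered droplet, and put $d=\rho_*-R$. Define

$$
\omega=\frac1R,\qquad \zeta=\tanh d,\qquad q_0=\frac{1+\zeta}2,\qquad \Lambda=\frac i2(1-\zeta^2),\qquad K=\frac{\Lambda^2}{\omega^3}. \tag{4}
$$

We let $\omega\to0$ with $h_0>0$, $i/\alpha>h_0$ and $K$ fixed, so that $\alpha$ and $i$ are $O(\omega^{3/2})$. The parameters of Ref. [7] motivate this scaling. They are $\alpha=0.03$, $\rho_*=7.3$ and $0.8<h_0<5.6$, for which $K$ lies between about 0.2 and 11 at $i=2\alpha h_0$.

Use polar coordinates $(\rho,\theta)$ centered on the contact, with a prime for $\partial_\theta$. We describe the wall by a displacement $r(\theta,t)$ and a phase $\psi(\theta,t)$:

$$
u=y+\tilde u,\qquad \Phi=h_0t+\psi+\tilde\Phi,\qquad y=k(\rho-R-r),\qquad k=\sqrt{1+\omega^2\psi'^2}. \tag{5}
$$

The corrections depend on $(y,\theta,t)$ and satisfy $\langle\tilde u\rangle=\langle\tilde\Phi\rangle=0$, where

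$$
\langle f\rangle=\frac12\int f\operatorname{sech}^2y\,dy=\int_0^1f\,dp,\qquad p=\frac{1+\tanh y}2 .
$$

The operator $L=\partial_y^2-2\tanh y\,\partial_y$ obeys $\langle Lf\rangle=0$ for polynomially bounded $f$. Averaging Eq. (2) therefore gives its solvability conditions.

We consider states of amplitude $\sigma$, with

$$
r=O(\sigma),\qquad \psi'=O(\sigma\omega^{-1/2}),\qquad \omega^{1/2}\lesssim\sigma\lesssim1 . \tag{6}
$$

Angular derivatives preserve these orders, and a time derivative multiplies them by at most $\omega^{3/2}$. We anticipate, and confirm below, that

$$
\tilde u=\omega^2U(y)+O(\omega^2\sigma^2),\qquad \tilde\Phi=\chi+O(\omega^{3/2}\sigma^2),\qquad \chi=O(\omega^{3/2}).
$$

Substituting (5) into (3), with $\rho=R+r+y/k$, gives

$$
b=L\tilde\Phi+\omega^2\psi''+2\omega^2r'\psi'\tanh y+\omega\chi_y+O(\omega^{5/2}\sigma), \tag{7}
$$

$$
\begin{aligned}
a={}&h_0+\omega+L\tilde u-\omega^2(y+r+r'')+\tfrac12\omega^3\psi'^2+\omega^3\big[y^2+U_y+2y(r+r'')\big]\\
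&+\big[\chi_y^2-\omega^2r'^2-2\omega^3\psi'^2(y+r)\big]\tanh y+O(\omega^3\sigma^2).
\end{aligned} \tag{8}
$$

The choice of $k$ has cancelled a term $\omega^2\psi'^2\tanh y$ in (8).

We first omit the noise. The $y$-dependent part of the $\Phi$ equation gives $LU=y$, with a remainder $O(\omega^2\sigma^2)$ in $\tilde u$. The $y$-dependent part of the $u$ equation gives $L\chi=i(q-H)$, with a remainder $O(\omega^{3/2}\sigma^2)$ in $\tilde\Phi$. This confirms the assumed orders. Here $q=\langle H\rangle$ is the fraction of the wall's width under the contact:

$$
q=q_0-\frac\Lambda i\,G(r)+O(\omega\sigma^2),\qquad G(r)=\frac{\tanh r}{1-\zeta\tanh r}.
$$

Since $H=1$ exactly for $p<q$, one integration gives $4p(1-p)\chi_y=2i[qp-\min(p,q)]$. Thus

$$
\chi_y=-\frac i2\,\frac{1-q}{1-p}\quad(p<q),\qquad \chi_y=-\frac i2\,\frac qp\quad(p>q). \tag{9}
$$

This phase gradient carries angular momentum from the driven side of the wall to the undriven side. With $\Sigma(q)=-q\ln q-(1-q)\ln(1-q)$, integration in $p$ yields

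$$
\langle\chi_y\rangle=-\frac i2\Sigma(q),\qquad F(q):=\langle\chi_y^2\tanh y\rangle=\frac{i^2}2\big[(1-q)^2\ln(1-q)-q^2\ln q\big], \tag{10}
$$

and so $dF/dq=i^2[\Sigma(q)-\tfrac12]$. From now on $\Sigma$ means $\Sigma(q_0)$.

The average of the $u$ equation for the centered droplet fixes its radius:

$$
iq_0=\alpha(h_0+\omega)+\tfrac12i\omega\Sigma . \tag{11}
$$

To leading order, therefore, $\omega=1/\rho_*$, $\zeta=2\alpha h_0/i-1$ and $\Lambda=\alpha h_0(1-\zeta)$, as in Ref. [6].

For a general wall we use $\langle y\rangle=\langle\tanh y\rangle=0$ and $\langle y\tanh y\rangle=\frac12$. We also use $\langle\Phi_t\rangle=h_0+\psi_t-r_t\langle\chi_y\rangle+O(\omega^3\sigma^2)$. The averages of Eq. (2) become

$$
r_t=\omega^2\psi''-\Lambda G(r)+\eta_r+O(\omega^{5/2}\sigma), \tag{12}
$$

$$
\psi_t=\Omega-\omega^2(r+r'')-\tfrac12\omega^3\psi'^2+\alpha\omega^2\psi''-i\Lambda(\Sigma-\tfrac12)r-\tfrac12i\Sigma\,r_t+\eta_\psi+O(\omega^3\sigma^2), \tag{13}
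$$

with $\Omega$ constant. We have restored the noise through its projections, as in Refs. [6,7]: $\eta_r=-\langle\eta_1\cosh y\rangle$ and $\eta_\psi=\langle\eta_2\cosh y\rangle$. These are independent, and each has covariance

$$
\tfrac12\beta^2\omega\,\delta(\theta_1-\theta_2)\,\delta(t_1-t_2). \tag{14}
$$

Two known limits provide checks. For $\alpha=i=0$, the linearization of (12) and (13) is the perimeter system of Xiao *et al.* [9]. For the first harmonic, $r=\xi\cos\theta$ and $\psi=\Omega t-\omega^{-2}v\cos\theta$, the linearization is

$$
\dot\xi=v-\Lambda\xi,\qquad \dot v=-\omega^2\nu_{\rm r}v-\tfrac12\omega^2i\Lambda(1-\Sigma)\,\xi,\qquad \nu_{\rm r}=\alpha-\tfrac12i\Sigma . \tag{15}
$$

Without its term quadratic in $i$, this is the linearized rigid-droplet system (see Appendix B). That term cannot be dropped, because $v\approx\Lambda\xi$ on the slow time scale. Appendix A checks Eq. (13) against an exact identity.

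## III. Large deviation theory

The ejection problem will reduce to a planar diffusion

$$
d\boldsymbol\xi=-\nabla V\,d\tau+\sqrt{2D}\,d\mathbf W . \tag{16}
$$

The potential is smooth and depends only on $\xi=|\boldsymbol\xi|$. It has $V(0)=0$ and $V''(0)=\mu>0$, increases to a nondegenerate maximum at $\xi_s$, and then decreases. In this section a prime denotes the radial derivative.

For a path from the origin to a point $\boldsymbol\xi_1$, the Freidlin–Wentzell exponent [15] is

$$
\frac1{4D}\int|\boldsymbol\xi_\tau+\nabla V|^2d\tau=\frac{V(\boldsymbol\xi_1)}D+\frac1{4D}\int|\boldsymbol\xi_\tau-\nabla V|^2d\tau .
$$

Its infimum over paths reaching the ring of saddles is $V(\xi_s)/D$. The optimal paths are time-reversed radial relaxations.

Rotational symmetry also gives the prefactor by a standard argument [16]. Fix an exit radius $\xi_E>\xi_s$. The mean exit time $w(x)$ from radius $x$ satisfies $D\,(xe^{-V/D}w')'=-xe^{-V/D}$, is regular at $0$, and vanishes at $\xi_E$. Hence, for every $D$,

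$$
w(0)=\frac1D\int_0^{\xi_E}\!\int_0^x\frac zx\,e^{[V(x)-V(z)]/D}\,dz\,dx . \tag{17}
$$

The exponent is largest only at $(x,z)=(\xi_s,0)$. Near that point, $\int ze^{-V(z)/D}dz=(D/\mu)[1+O(D)]$. Laplace's method in $x$ then gives

$$
w(0)=\frac1{\mu\xi_s}\sqrt{\frac{2\pi D}{|V''(\xi_s)|}}\;e^{V(\xi_s)/D}\,[1+O(D)] . \tag{18}
$$

## IV. Deterministic dynamics

Put $\psi=\Omega t+\Lambda\omega^{-2}\phi$ and $\tau=\omega^4t/\Lambda$. Equation (12) becomes

$$
(\omega/K)\,r_\tau=\phi''-G(r)+O(\omega\sigma).
$$

After a transient of duration $t\sim1/\Lambda$, the wall position therefore follows $g=\phi''$. Equation (13) becomes

$$
\phi_\tau=-(r+r'')-\tfrac12K\phi'^2+\mu\phi''+O(\omega\sigma^2), \tag{19}
$$

where $r=G^{-1}(g)+O(\omega\sigma)$ and

$$
G^{-1}(g)=\frac12\ln\frac{1+(1+\zeta)g}{1-(1-\zeta)g}=g-\zeta g^2+\big(\zeta^2+\tfrac13\big)g^3-\zeta(1+\zeta^2)g^4+\cdots, \tag{20}
$$

$$
\mu=\nu\Lambda\rho_*^2=O(\omega),\qquad \nu=\alpha+i\big(\tfrac12-\Sigma\big). \tag{21}
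$$

Equation (19) is a quasilinear relative of the Kuramoto–Sivashinsky equation. Its $n$th harmonic decays at the rate $n^2(n^2-1)+\mu n^2$. Apart from the irrelevant mean phase, only the first harmonic is slow, and the others can be eliminated.

Symmetry under rotations and reflections makes the reduced vector field radial. It is thus enough to consider even states,

$$
g=\xi\cos\theta+g_2\cos2\theta+g_3\cos3\theta+\cdots,\qquad \phi'=\xi\sin\theta+\tfrac12g_2\sin2\theta+\tfrac13g_3\sin3\theta+\cdots .
$$

For $\xi=O(\sigma)\ll1$, the amplitude $\xi$ is the displacement of the droplet to leading order.

Write $[f]_n$ for the coefficient of $\cos n\theta$ in $f$. The fast harmonics satisfy $(n^2-1)[r]_n=\frac12K[\phi'^2]_n$. Using (20), the cases $n=2$ and $n=3$ read

$$
\begin{aligned}
3\big[g_2-\tfrac12\zeta\xi^2-\zeta\xi g_3-\tfrac12\zeta(1+\zeta^2)\xi^4\big]&=\tfrac12K\big(-\tfrac12\xi^2+\tfrac13\xi g_3\big)+O(\xi^2g_2+\xi^6+\omega\sigma),\\
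g_3+\tfrac14\big(\zeta^2+\tfrac13\big)\xi^3&=O(\xi g_2+\xi^5+\omega\sigma).
\end{aligned} \tag{22}
$$

The time derivatives of $g_2$ and $g_3$ are contained in these remainders, because $\xi_\tau/\xi=O(\omega+g_2)$.

The second relation gives $g_3\approx-(1+3\zeta^2)\xi^3/12$. The first then gives

$$
g_2=\frac{6\zeta-K}{12}\,\xi^2+\frac{\zeta(7+3\zeta^2)}{18}\,\xi^4+O\big(|6\zeta-K|\xi^4+\xi^6+\omega\sigma\big). \tag{23}
$$

The quartic term matters only near $K=6\zeta$, so we have evaluated its coefficient there.

The operator $1+\partial_\theta^2$ annihilates the first harmonic of $r$, including its $O(\omega\sigma)$ error. The first harmonic of (19) is therefore

$$
\xi_\tau=-\mu\xi+\tfrac12K[\phi'^2]_1+O(\omega\sigma^2),\qquad [\phi'^2]_1=\tfrac12\xi g_2+\tfrac16g_2g_3+\cdots .
$$

Inserting (23), we obtain

$$
\xi_\tau=-\mu\xi+c_3\xi^3+c_5\xi^5+O\big(\omega\sigma^2+|c_3|\sigma^5+\sigma^7\big), \tag{24}
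$$

$$
c_3=\frac{K(6\zeta-K)}{48},\qquad c_5=\frac{\zeta^2(7+3\zeta^2)}{12}. \tag{25}
$$

The remainder is smaller than the largest retained term by a factor $O(\sigma)$.

The two parts of $c_3$ have different origins. For $\zeta>0$, the front of a displaced droplet loses more overlap with the contact than its rear gains. The droplet shrinks, and its flanks move under the contact. The flanks carry the phase gradient that STT amplifies, so this effect promotes drift. On the other hand, Eq. (22) gives $[r]_2\approx-K\xi^2/12$, so the droplet stretches across its direction of displacement. This moves the flanks out of the contact and opposes drift.

The drift bifurcation at $\nu=0$ is subcritical when $K<6\zeta$. Since $K=\alpha^2h_0^2\rho_*^3(1-\zeta)^2$, this condition is equivalent to

$$
\alpha h_0<i<i_c,\qquad i_c=\alpha h_0\left[1+\Big(1+\tfrac23\alpha^2h_0^2\rho_*^3\Big)^{-1/2}\right]. \tag{26}
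$$

The window of Ref. [7] is recovered as $\alpha^2h_0^2\rho_*^3\to0$, and it closes as this quantity grows.

For $\nu>0$, Eq. (24) has a ring of saddles at

$$
\xi_s^2=\frac{2\mu}{c_3+\sqrt\Delta},\qquad \Delta=c_3^2+4\mu c_5 . \tag{27}
$$

The expansion is consistent whenever $\xi_s\ll1$. This holds for $i<i_c$. Because $c_5>0$, it also holds at $i_c$ and slightly above it.

For $\nu<0$ and $i>i_c$, the linear instability saturates at the small displacement $\xi^2\approx\mu/c_3$. In that regime the instability alone does not eject the droplet.

## V. Action and optimal paths

By (14), each Cartesian component of the first harmonic of $\eta_\psi$ has intensity $\beta^2\omega/2\pi$. Converting to $\xi$ and $\tau$ gives Eq. (16) with

$$
V=\tfrac12\mu\xi^2-\tfrac14c_3\xi^4-\tfrac16c_5\xi^6,\qquad D=\frac{\beta^2}{4\pi\Lambda\rho_*}. \tag{28}
$$

The remaining noise is of higher order, as is usual for a slow mode [17]:

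- Higher harmonics of $\eta_\psi$ reach $\xi_\tau$ only through $\phi'^2$. They are multiplied by at least one power of $\xi$ and change $D$ by a relative amount $O(\xi^2)$.
- The noise $\eta_r$ enters (19) through $r$, with weight $1/\Lambda$, whereas $\eta_\psi$ has weight $1/\omega^2$. It is smaller by $O(\omega^{1/2})$.
- An order-one excursion of a fast variable costs an action of order $\Lambda\rho_*$. For example, a uniform change of radius costs $8\pi\Lambda\rho_*\int_0^rG$. This exceeds the action found below, which is $o(\Lambda\rho_*)$.

The action is $S=\beta^2V(\xi_s)/D$. We eliminate $c_5$ from it using $\mu=c_3\xi_s^2+c_5\xi_s^4$. We also insert $|V''(\xi_s)|=2\xi_s^2\sqrt\Delta$ and $t=\rho_*^2\mu\tau/\nu$ into (18). For $\nu>0$ and $\xi_s\ll1$, the action and the mean exit time are

$$
\boxed{\,S=\frac\pi3\,\Lambda\rho_*\,\xi_s^2\,\big(4\mu-c_3\xi_s^2\big)\,} \tag{29}
$$

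$$
\boxed{\,\mathbb E[t_E]\simeq\frac{\beta\,\rho_*^{3/2}}{2\nu\,\Lambda^{1/2}\,\xi_s^2\,\Delta^{1/4}}\;e^{S/\beta^2}\,} \tag{30}
$$

Equations (11), (21), (25) and (27) express both in terms of $\alpha$, $i$, $h_0$ and $\rho_*$.

The action has relative error $O(\xi_s)$, so (30) gives the exponent and the prefactor each to leading order. When the barrier is not large compared with the noise, the quadrature (17) replaces (18).

Along the optimal path, the thermal field acts on the wall phase with profile $\operatorname{sech}y\,\cos\theta$. The displacement and the elliptical deformation follow adiabatically.

Equation (29) has three limits.

| Regime | $\xi_s^2$ | $S$ | Order of $S$ |
|---|---|---|---|
| $c_3\gg\mu^{1/2}$ | $\mu/c_3$ | $\dfrac{48\pi\nu^2\Lambda\rho_*^2}{6\zeta-K}$ | $\rho_*^{-5/2}$ |
| $c_3=0$ | $(\mu/c_5)^{1/2}$ | $\dfrac{4\pi\Lambda\rho_*\mu^{3/2}}{3c_5^{1/2}}$ | $\rho_*^{-2}$ |
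| $\mu^{1/2}\ll-c_3\ll1$ | $-c_3/c_5$ | $\dfrac{3\pi\Lambda\rho_*(K-6\zeta)^3}{32\zeta(7+3\zeta^2)^2}$ | $\rho_*^{-1/2}(K-6\zeta)^3$ |

Raising the current through $i_c$ thus increases the action by two powers of $\rho_*$. Above $i_c$ the leading action is independent of $\nu$, since the barrier comes from deformation and not from linear drag.

Farther above $i_c$, the potential increases throughout a disc whose radius does not shrink with $\omega$. There we can conclude only that $S$ is at least of order $\Lambda\rho_*$.

In the first regime, Eq. (30) reduces to

$$
\mathbb E[t_E]\simeq\frac{\rho_*^2}{2\nu}\sqrt{\frac{\pi\beta^2}S}\;e^{S/\beta^2}. \tag{31}
$$

Appendix B applies the same reduction to the rigid-droplet equations. Their exit time is (31) with $\nu$ replaced by $\nu_{\rm r}$ and $S$ replaced by

$$
S_{\rm r}=\frac{4\pi\nu_{\rm r}^2\Lambda\rho_*^2}{\zeta}. \tag{32}
$$

This is the large-contact limit of the action computed numerically in Ref. [7].

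Now $\nu-\nu_{\rm r}=\frac12i(1-\Sigma)$ is positive, because $\Sigma\le\ln2$. Whenever $\nu_{\rm r}>0$ and $i<i_c$, it follows that

$$
\frac S{S_{\rm r}}\longrightarrow\frac2{1-K/6\zeta}\left(\frac\nu{\nu_{\rm r}}\right)^2>2 . \tag{33}
$$

The factor 2 comes from the second harmonic of the wall phase, which the rigid ansatz excludes. The denominator comes from elliptical deformation, and the last factor from the restoring force in (15).

The discrepancy persists for arbitrarily small $K$. For $h_0=1$ and $i=3\alpha/2$, for example, the ratio is about $4.6/(1-K/2)$.

## VI. Conclusions

For a large nanocontact, the thermal ejection of a droplet reduces to a planar diffusion with explicit coefficients. Its action and prefactor are given by (29) and (30). The rigid-droplet theory underestimates the action by more than a factor of two in the subcritical regime. It also misses the protected regime between $i_c$ and $2\alpha h_0$.

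The prefactor changes the comparison with experiment. The 19 MHz estimate of Ref. [7] takes the lifetime to be $e^6$ time units of 0.13 ns, with the warning that prefactors could be large. Since $\nu_{\rm r}<\alpha$, the prefactor in that same model exceeds 600 for $\rho_*=7.3$ and $\alpha=0.03$. The rate then falls to about 30 kHz or less, far below the 100–500 MHz signals discussed there. For these parameters, $i_c/\alpha h_0$ decreases from 1.93 at $h_0=0.8$ to 1.35 at $h_0=5.6$. These numbers are only indicative, since $\xi_s$ need not be small at $\rho_*=7.3$.

The results have three further limitations.

1. As in Ref. [7], we identify ejection with exit from the basin of attraction. Appendix C shows, for small $K$, that the drift then continues through displacements of the order of the wall width.
2. We assume that spin waves and short perimeter waves follow the slow motion, and we omit their thermal population. Shifts of the coefficients proportional to $\beta^2$ would leave $S$ unchanged, but would multiply (30) by a temperature-independent factor.
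3. Equation (1) omits Oersted fields, nonlocal dipolar fields and field-like torque. The last is easily included. A term $\kappa iH$ in the $\Phi$ equation, with $\kappa=O(\alpha)$, adds $\kappa iq$ to (13). It replaces $\nu$ by $\nu-\kappa$ and leaves $c_3$, $c_5$ and $D$ unchanged. Writing STT in Gilbert form corresponds to $\kappa=\alpha$. The inequality (33) refers to Eq. (1) itself.

## Appendix A: An exact force balance

Let $W=\operatorname{sech}^2u$. The variational derivatives of the magnetic energy with respect to $u$ and $\Phi$ are $-Wa$ and $-Wb$. Translation invariance gives $\int W(a\nabla u+b\nabla\Phi)\,d\mathbf x=0$.

Since $Wb=\nabla\cdot(W\nabla\Phi)$, integration by parts gives

$$
\int Wb\,\nabla\Phi\,d\mathbf x=-\int W\tanh u\,|\nabla\Phi|^2\,\nabla u\,d\mathbf x .
$$

For a uniformly precessing localized state, $a+\alpha b$ is constant, and $\int W\nabla u\,d\mathbf x=0$. Combining these facts yields the exact identity

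$$
\int W\big(\alpha b+\tanh u\,|\nabla\Phi|^2\big)\nabla u\,d\mathbf x=0 .
$$

Insert (5), with $d\mathbf x=\rho\,d\rho\,d\theta$ and $|\nabla\Phi|^2\approx\chi_y^2+\psi'^2/\rho^2$. Using $\langle(1-\omega y)\tanh y\rangle=-\omega/2$, we find to the retained order

$$
\oint\big[\alpha\omega^2\psi''+F(q)-\tfrac12\omega^3\psi'^2\big]\,\hat{\boldsymbol\rho}\,d\theta=0 .
$$

This is the first harmonic of the steady form of (13), obtained without the expansion (8).

## Appendix B: The rigid droplet

The radial modulation equations of Ref. [7] are

$$
\dot\xi=v+\frac{i\omega}\pi f_1,\qquad \dot\omega=\alpha\omega^2(\omega+h_0)-\frac{i\omega^3}{2\pi}f_2,\qquad \dot v=\lambda v,
$$

$$
\lambda=\alpha\omega(\omega+2h_0)-\frac{3i\omega^2}{2\pi}f_2+\frac{i\omega}\pi f_3 .
$$

In droplet-centered polar coordinates $(\rho,\varphi)$, the functions $f_1,f_2,f_3$ are integrals of $\frac12\operatorname{sech}^2(\rho-1/\omega)$ over the contact. Their weights are $\cos\varphi$, $1$ and $\sin^2\varphi/\rho$, respectively.

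Let $q(\varphi)$ be the covered fraction of the wall in direction $\varphi$, and let a bar denote the angular mean. Up to exponentially small terms,

$$
\frac{\omega f_2}{2\pi}=\overline{q-\tfrac12\omega\Sigma(q)},\qquad \frac{f_3}\pi=\overline{q\,(1-\cos2\varphi)} .
$$

The position and frequency relax at the rate $\Lambda$, much faster than $v$. To leading order this gives $v=\Lambda\xi$ and $\dot\omega=0$. Using the latter to eliminate $f_2$ and $\bar q$, we obtain

$$
\lambda=-\omega^2\nu_{\rm r}-i\omega\,\overline{q\cos2\varphi}.
$$

Since $G(r)=r+\zeta r^2+\cdots$, we have $i\,\overline{q\cos2\varphi}\approx-\Lambda\zeta\xi^2/4$. In the time $\tau$, therefore,

$$
\xi_\tau=-\nu_{\rm r}\Lambda\rho_*^2\,\xi+\tfrac14K\zeta\,\xi^3 .
$$

The leading velocity noise in Ref. [7] has intensity $\beta^2\omega^5/2\pi$, which gives the same $D$ as (28). Evaluating the barrier of this cubic equation gives (32).

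## Appendix C: Motion beyond the saddle

Take $0<\zeta<1$, $\sigma=O(1)$ and small $K$, so that $\mu$ is negligible in (19). At $K=0$, that equation implies

$$
G'(r)\,r_\tau=-\partial_\theta^2(1+\partial_\theta^2)\,r,\qquad G'=dG/dr>0 .
$$

The operator on the right is nonpositive, and its kernel consists of the harmonics $0$ and $1$. The slow states are thus $r=r_0+\ell\cos\theta+O(K)$, where $\oint G(r)\,d\theta=0$ fixes $r_0$.

Their first harmonic $\xi=[G(r)]_1$ increases with $\ell$, because the Cauchy–Schwarz inequality gives

$$
\pi\frac{d\xi}{d\ell}=\oint G'\cos^2\theta\,d\theta-\frac{\big(\oint G'\cos\theta\,d\theta\big)^2}{\oint G'\,d\theta}>0 .
$$

It evolves according to $\xi_\tau=\frac12K[\phi'^2]_1$. We show that $[\phi'^2]_1>0$ for every $\ell>0$.

The function $\phi'(\theta)=\int_0^\theta G(r)\,d\theta_1$ is strictly concave on $(0,\pi)$ and vanishes at both ends. It is therefore positive there.

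Put $z=d-r_0$. The constraint on $r_0$ says that the mean of $\tanh(z-\ell\cos\theta)$ equals $\zeta$, so $z>0$. The function $J(\theta)=\phi'(\theta)-\phi'(\pi-\theta)$ vanishes at $0$ and $\pi/2$, and

$$
J'(\theta)=\frac2{1-\zeta^2}\left[\zeta-\frac{\sinh2z}{\cosh2z+\cosh(2\ell\cos\theta)}\right].
$$

This is strictly decreasing on $(0,\pi/2)$, so $J>0$ there. Consequently

$$
[\phi'^2]_1=\frac2\pi\int_0^{\pi/2}\big[\phi'(\theta)+\phi'(\pi-\theta)\big]J(\theta)\cos\theta\,d\theta>0 .
$$

In this limit, no equilibrium arrests the droplet at a displacement of order one.

## References

1. A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. **194**, 117 (1990).
2. M. A. Hoefer, T. J. Silva, and M. W. Keller, Phys. Rev. B **82**, 054432 (2010).
3. S. M. Mohseni *et al.*, Science **339**, 1295 (2013).
4. S. Lendínez, N. Statuto, D. Backes, A. D. Kent, and F. Macià, Phys. Rev. B **92**, 174426 (2015).
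5. L. D. Bookman and M. A. Hoefer, Phys. Rev. B **88**, 184401 (2013); *Perturbation theory for propagating magnetic droplet solitons*, arXiv:1501.05276.
6. P. Wills, E. Iacocca, and M. A. Hoefer, Phys. Rev. B **93**, 144408 (2016).
7. R. O. Moore and M. A. Hoefer, Phys. Rev. B **100**, 014402 (2019). Numerical values are quoted from arXiv:1902.09310.
8. G. D. Chaves-O'Flynn and D. L. Stein, Phys. Rev. B **101**, 184421 (2020).
9. D. Xiao *et al.*, *Parametric auto-excitation of magnetic droplet soliton perimeter modes*, arXiv:1610.06650.
10. M. A. Hoefer and M. Sommacal, Physica D **241**, 890 (2012).
11. A. P. Malozemoff and J. C. Slonczewski, *Magnetic Domain Walls in Bubble Materials* (Academic Press, 1979).
12. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
13. D. Armbruster, J. Guckenheimer, and P. Holmes, Physica D **29**, 257 (1988).
14. T. Ohta and T. Ohkuma, Phys. Rev. Lett. **102**, 154101 (2009).
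15. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).
16. C. Gardiner, *Stochastic Methods*, 4th ed. (Springer, 2009).
17. E. Knobloch and K. A. Wiesenfeld, J. Stat. Phys. **33**, 611 (1983).
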